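\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\ensuremath{\exists\R}}
\newcommand{\problem}[3]{\begin{center}\begin{tabular}{ll}
\toprule \multicolumn{2}{l}{#1}\\ \midrule
\textit{Instance:} & #2\\ \textit{Question:} & #3\\ \bottomrule
\end{tabular}\end{center}}

\title{Recognising Euclidean Preferences:\\ An Elementary Hardness Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A preference profile is $d$-Euclidean if its voters and alternatives can be placed in $\R^d$ so that every vote lists the alternatives by increasing distance. Peters proved that recognising such profiles is $\ER$-complete for every fixed $d\ge2$. His proof rests on the hardness of realising hyperplane arrangements, and through it on Mn\"ev's universality theorem. We give a short proof that starts directly from strict polynomial inequalities and assumes no geometric hardness result. The inequalities are rewritten as comparisons between scaled lengths of intervals. One gadget with four alternatives expresses each comparison, provided that the voters are collinear, and a convexity argument supplies the collinearity in every dimension.
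\end{abstract}

\section{Introduction}

Spatial models explain preferences by proximity: each voter has an ideal point, and likes an alternative more the nearer it is to that point. Such models have long been used in psychology and political science \cite{BH,Coombs}, and in computational social choice they are a standard source of structured preferences \cite{ELP}. Usually only the rankings are observed, so one would like to test whether a given profile has a spatial explanation in dimension $d$.

For $d=1$ this can be done in polynomial time \cite{DF}. For each fixed $d\ge2$, Peters \cite{Peters} showed that the problem is complete for $\ER$, the class of problems that reduce to the existential theory of the reals. His reduction takes about a page, but it is the last link of a long chain. It starts from a problem on hyperplane arrangements, whose hardness Kang and M\"uller \cite{KM} derive from that of stretching simple pseudoline arrangements. That in turn comes from Mn\"ev's universality theorem \cite{Mnev}. Shor's proof \cite{Shor} (see also \cite{Matousek}) brings a polynomial system into a normal form with totally ordered variables and simulates addition and multiplication by von Staudt constructions. It then determines the orientation of every triple of points, and removes all collinearities by an inductive perturbation.

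We replace this whole chain by three short lemmas.
\begin{enumerate}
\item Strict polynomial inequalities can be rewritten as inequalities $r_i|I|<r_j|J|$, where $I,J$ are intervals and $r_0<\dots<r_n$ are unknown factors.
\item Each of these can be expressed by four alternatives, if the voters lie on a line.
\item In $\R^d$, the voters can be moved onto a line by adding $d-1$ pairs of alternatives.
\end{enumerate}

The main obstacle for any reduction is that votes are complete orders. All comparisons have to be written down, including the irrelevant ones, without knowing a solution of the polynomial system. We store the variables in the \emph{ratios} $r_i/r_{i-1}$, and the intermediate results in the \emph{lengths} of widely spaced intervals. The order of the factors and the order of the endpoints are then known in advance, whatever the solution is, and every vote is essentially lexicographic. Moreover, we only bound intermediate results from above and below. So the gadgets contain no exact incidences that would later have to be perturbed away.

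The only hardness result we assume is the algebraic fact that systems of strict polynomial inequalities are $\ER$-complete (Theorem~\ref{thm:strict}). The existing chain needs this fact too. Indeed every proof of Peters's theorem implies it, since the recognition problem is itself such a system.

\section{Related Work}

The theorem proved here is due to Peters \cite{Peters}, and we know of no earlier proof other than his; see the surveys \cite{ELP,SCM}. Two devices in Lemma~\ref{lem:line} are borrowed. Placing pairs of alternatives at increasing distances from all voters is the idea of Peters's reduction. Duplicating a point on both sides of a new hyperplane is how Kang and M\"uller \cite[Lemma~11]{KM} pass from dimension $d$ to dimension $d+1$. We apply it until the voters are confined to a line, while the alternatives remain free. The correspondence between squared distances and affine functions is the classical lifting to a paraboloid \cite{ES}.

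Our intermediate notion of an \emph{affine profile} is not new in substance. It is a variant of monotone rank two, and it includes the realisability of simple allowable sequences as a special case. These problems were shown to be $\ER$-complete by Lienkaemper \cite{Lienkaemper} and by Hoffmann and Merckx \cite{HM}, respectively. The former reduces from the latter, and the latter adapts Shor's proof, including its normal form and its perturbation step. We use neither result: Lemmas~\ref{lem:intervals} and~\ref{lem:affine} prove the hardness we need from scratch.

Some ideas behind these two lemmas also have precedents. Doing arithmetic by transporting lengths along lines goes back to von Staudt. Fixing the order of the variables in advance is the purpose of Shor's normal form \cite{Shor}. Hoffmann and Merckx \cite{HM} represent numbers by directions and place their gadgets far apart. Splitting a polynomial into a positive and a negative part is standard. Our contribution is the encoding by ratios and one-sided lengths, the single gadget that realises it, and the direct passage to Euclidean preferences.

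\section{Preliminaries}

\subsection{Euclidean preferences}

A \emph{profile} $V$ over a finite set $A$ of alternatives consists of finitely many voters, at least one, each with a strict linear order $\succ_v$ on $A$. It is \emph{$d$-Euclidean} if some map $\rho:V\cup A\to\R^d$ satisfies
\[
a\succ_v b\implies \|\rho(v)-\rho(a)\|<\|\rho(v)-\rho(b)\|
\qquad\text{for all $v\in V$ and $a,b\in A$,}
\]
where $\|\cdot\|$ is the Euclidean norm. Voters with equal votes can share a position, so repeated votes make no difference. Note that for fixed $p,q\in\R^d$, the function $y\mapsto\|y-p\|^2-\|y-q\|^2$ is affine.

\subsection{Existential theory of the reals (ETR)}

ETR asks whether a Boolean combination of polynomial equations and inequalities with integer coefficients has a real solution. The class $\ER$ consists of the problems that have a polynomial-time many-one reduction to ETR. Hardness and completeness refer to the same kind of reduction. See \cite{Matousek,SCM} for background.

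\subsection{Affine profiles}

We call a profile \emph{affine} if there are affine functions $f_a:\R\to\R$ for $a\in A$ and positions $t_v\in\R$ for $v\in V$ such that
\[
a\succ_v b\implies f_a(t_v)<f_b(t_v).
\]
Writing $X(a)=f_a(1)$ and $Y(a)=f_a(0)$, we have
\begin{equation}\label{eq:xy}
f_a(t)=t\,X(a)+(1-t)\,Y(a).
\end{equation}
So we can picture each alternative as a point $(X(a),Y(a))$ in the plane. A voter at $1$ sorts these points by $X$, a voter at $0$ sorts them by $Y$, and a voter at $r/(1+r)$, where $r>0$, sorts them by $rX+Y$. Sorting always means that smaller values are preferred.

\section{The Recognition Problem for Euclidean Preferences}

We study the following problem, in which the dimension $d$ is fixed.

\problem{$d$-EUCLIDEAN}{a profile $V$ of strict orders over a set $A$}{does $V$ have a Euclidean embedding in $\R^d$?}

\begin{proposition}[\cite{Peters}]\label{prop:member}
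\textup{$d$-EUCLIDEAN} belongs to $\ER$.
\end{proposition}

\begin{proof}
Take the coordinates of $\rho$ as unknowns. After squaring, the definition consists of at most $|V||A|^2$ strict quadratic inequalities in them.
\end{proof}

For hardness we reduce from the next problem. Its polynomials are given as sums of monomials, with coefficients in binary and with powers written out as products.

\problem{STRICT-INEQ}{polynomials $P_1,\dots,P_m\in\mathbb Z[z_1,\dots,z_N]$}{is there $z\in\R^N$ with $P_1(z)>0,\dots,P_m(z)>0$?}

\begin{theorem}[Schaefer and \v{S}tefankovi\v{c} \cite{SS}; see {\cite[Proposition~3.5]{Matousek}}]\label{thm:strict}
\textup{STRICT-INEQ} is $\ER$-complete.
\end{theorem}

We first put these systems into a convenient form. An \emph{interval system} has unknown \emph{factors} $r_0,\dots,r_n$ and a number of \emph{blocks}, each cut into a left and a right \emph{part}. By an \emph{interval} we mean a block or a part. The system is a list of inequalities
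\[
r_i\,|I|<r_j\,|J|,
\]
where the intervals $I$ and $J$ belong to different blocks, and $i=j$ is allowed. A \emph{solution} gives positive values to the factors and positive lengths to the parts so that all inequalities hold; the length of a block is the sum of the lengths of its parts. A solution is \emph{ordered} if $r_0<\dots<r_n$.

\begin{lemma}\label{lem:intervals}
From an instance of \textup{STRICT-INEQ} one can compute in polynomial time an interval system that has an ordered solution if the instance is satisfiable, and has no solution otherwise.
\end{lemma}

\begin{proof}
Let $n=2N$, and substitute
\[
z_i=x_{2i}-x_{2i-1},\qquad\text{where } x_i=r_i/r_{i-1}\text{ for } 1\le i\le n .
\]
Also put $x_0=r_0/r_0=1$. Every $z\in\R^N$ arises from some $x_1,\dots,x_n>1$, and hence from increasing positive factors.

We build a list $g_0=1,g_1,g_2,\dots$ of polynomials in $x$, in which each entry after the first is defined by a rule
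\begin{equation}\label{eq:rule}
g_k=x_i\,g_p+x_j\,g_q\qquad(p,q<k,\ \ 0\le i,j\le n),
\end{equation}
such that each of $P_1,\dots,P_m$ is a difference of two entries. To do so, start from the difference $1=(g_0+g_0)-g_0$. Negating a difference costs nothing. Adding two differences, or multiplying one by a variable $z_i=x-x'$, costs two new entries:
\begin{align*}
(g-g')+(\tilde g-\tilde g')&=(g+\tilde g)-(g'+\tilde g'),\\
(x-x')(g-g')&=(xg+x'g')-(xg'+x'g).
\end{align*}
Polynomially many such operations produce $P_1,\dots,P_m$, with coefficients obtained by doubling and adding. The instance thus becomes a list of \emph{tests} $g_p<g_q$.

For each $k$, take a block $L_k$ with parts $L_k',L_k''$ and a block $U_k$ with parts $U_k',U_k''$. They will be lower and upper bounds for $g_k$. Impose $|L_0|<|U_0|$, and further
\begin{align*}
&|L_k'|<x_i|L_p|,\quad |L_k''|<x_j|L_q|,\quad x_i|U_p|<|U_k'|,\quad x_j|U_q|<|U_k''|
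 &&\text{for each rule \eqref{eq:rule},}\\
&|U_p|<|L_q| &&\text{for each test $g_p<g_q$.}
\end{align*}
After clearing denominators, and reading $1$ as $r_0/r_0$, this is an interval system.

Suppose it has a solution, and let $e=|L_0|$. All $x_i$ are positive, so induction on $k$ gives $|L_k|\le e\,g_k\le|U_k|$. For each test we get $e\,g_p\le|U_p|<|L_q|\le e\,g_q$. Hence the instance is satisfiable.

Conversely, if the instance is satisfiable, choose increasing positive factors that pass all tests. Then all $g_k$ are positive. For $0<\varepsilon<1$ set
\[
|L_k|=(1-\varepsilon)^{k+1}g_k,\qquad |U_k|=(1+\varepsilon)^{k+1}g_k,
\]
and cut both blocks in the proportion $x_ig_p:x_jg_q$ given by \eqref{eq:rule}, or arbitrarily if $k=0$. Then $|L_0|<|U_0|$, the inequalities for the rules hold because $p,q<k$, and those for the tests hold when $\varepsilon$ is small.
\end{proof}

Next we express an inequality $r_i|I|<r_j|J|$ by two segments in the plane, as in Figure~\ref{fig:gadget}. The first is wider than $I$ and has steepness above $r_i$, so its height exceeds $r_i|I|$. The second is narrower than $J$ and has steepness below $r_j$, so its height is less than $r_j|J|$. It remains to require that the second is taller than the first.

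\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[->,gray] (-0.4,0)--(10.4,0) node[right,black]{$X$};
\draw[->,gray] (-0.4,0)--(-0.4,3.3) node[above,black]{$Y$};
\draw[very thick] (0.6,0)--(3.1,0) (6,0)--(9.5,0);
\foreach \x in {0.6,2.1,3.1,6,7.2,9.5} \draw[thick] (\x,-0.1)--(\x,0.1);
\foreach \x in {0.6,2.1,6,9.5} \draw[dotted] (\x,0)--(\x,3.1);
\draw[<->] (0.6,-0.3)--(2.1,-0.3) node[midway,below]{$I$};
\draw[<->] (6,-0.3)--(9.5,-0.3) node[midway,below]{$J$};
\draw[dashed,gray] (0.4,2.3)--(10,2.3) (2.3,1.5)--(10,1.5);
\draw[thick,blue] (0.4,2.3)--(2.3,1.5) (6.2,2.7)--(9.3,1.1);
\fill (0.4,2.3) circle (1.6pt) node[above left]{$a_c$};
\fill (2.3,1.5) circle (1.6pt) node[below right]{$b_c$};
\fill (6.2,2.7) circle (1.6pt) node[above right]{$a_c'$};
\fill (9.3,1.1) circle (1.6pt) node[below left]{$b_c'$};
\end{tikzpicture}
\caption{The gadget for inequality number $c$. Here $I$ is a part and $J$ is a whole block. Each inequality has a horizontal strip to itself.}
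\label{fig:gadget}
\end{figure}

\begin{lemma}\label{lem:affine}
From an interval system one can compute in polynomial time a profile that is affine if the system has an ordered solution, and is not affine if the system has no solution.
\end{lemma}

\begin{proof}
We may assume that every factor occurs on some left-hand side and on some right-hand side: for each $i$, add two new blocks $I,J$ and the harmless inequality $r_i|I|<r_i|J|$. Number the blocks $1,2,\dots$, and likewise the inequalities. Each block has three \emph{marks}, namely its left end, its cut point and its right end. Order all marks by block, and within a block from left to right.

Let inequality number $c$ be $r_i|I|<r_j|J|$. It contributes four alternatives, each with a mark and an \emph{offset}:
\begin{center}
\begin{tabular}{lcccc}
\toprule
alternative & $a_c$ & $b_c$ & $a_c'$ & $b_c'$\\ \midrule
mark & left end of $I$ & right end of $I$ & left end of $J$ & right end of $J$\\
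offset & $-c$ & $+c$ & $+c$ & $-c$\\ \bottomrule
\end{tabular}
\end{center}
These four marks are distinct, so alternatives with the same mark have different offsets. There are $n+3$ voters.
\begin{itemize}
\item Voter $v_X$ sorts by mark, and then by offset.
\item Voter $v_Y$ sorts by $c$, and then ranks $b_c'\succ b_c\succ a_c\succ a_c'$.
\item Voter $v_\ell$, for $0\le\ell\le n$, sorts by $c$, and then by the block containing the mark. The remaining ties are broken by
\begin{equation}\label{eq:ties}
b_c\succ a_c\iff \ell\le i,\qquad\qquad b_c'\succ a_c'\iff \ell<j .
\end{equation}
\end{itemize}
For any placement $(X,Y)$ of the alternatives, we write the widths and heights of the two segments of inequality $c$ as
\[
w=X(b_c)-X(a_c),\quad h=Y(a_c)-Y(b_c),\quad
w'=X(b_c')-X(a_c'),\quad h'=Y(a_c')-Y(b_c').
\]

Suppose the profile is affine. Voters $v_X$ and $v_Y$ disagree about $a_1$ and $b_1$, so their positions differ. After an affine change of the parameter $t$, they are at $1$ and $0$. Let $t_\ell$ be the position of $v_\ell$, and use the notation \eqref{eq:xy}.

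Insert each mark into the ranking of $v_X$ as an item with offset $0$, and extend $X$ to a strictly increasing function on this longer list. The coordinates of the marks give every part a positive length. For inequality $c$, the rankings of $v_X$ and $v_Y$ yield
\[
w>|I|,\qquad 0<w'<|J|,\qquad 0<h<h'.
\]
By \eqref{eq:ties}, voter $v_i$ prefers $b_c$ to $a_c$, and voter $v_j$ prefers $a_c'$ to $b_c'$. That is,
\[
t_i\,w<(1-t_i)\,h\qquad\text{and}\qquad (1-t_j)\,h'<t_j\,w'.
\]
The first of these forces $t_i<1$, and the second forces $t_j>0$. As every factor occurs on both sides, all $t_\ell$ lie in $(0,1)$. With $r_\ell=t_\ell/(1-t_\ell)>0$ we obtain
\[
r_i|I|<r_i\,w<h<h'<r_j\,w'<r_j|J|,
\]
so the system has a solution.

Conversely, take an ordered solution, a small $\delta>0$ and a large $K$. Lay block number $u$ on the $X$-axis with its left end at $uK$. Give each alternative the $X$-coordinate of its mark plus $\delta$ times its offset, so that $w=|I|+2c\delta$ and $w'=|J|-2c\delta$. Centre both segments of inequality $c$ at $Y=cK^2$, and give them the heights
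\[
h=(r_i+\delta)\,w,\qquad h'=(r_j-\delta)\,w'.
\]
Fix $\delta$ so small that it is less than every difference $r_{\ell+1}-r_\ell$, that each alternative is displaced from its mark by less than half the length of the shortest part, and that $0<h<h'$ for every $c$. The last condition can be met because $r_i|I|<r_j|J|$.

Now let $K\to\infty$. An alternative of inequality $c$ with its mark in block $u$ has
\[
X=uK+O(1),\qquad Y=cK^2+O(1),\qquad r_\ell X+Y=cK^2+r_\ell\,uK+O(1).
\]
So for large $K$, sorting by $X$ gives the vote of $v_X$, sorting by $Y$ gives the vote of $v_Y$, and $r_\ell X+Y$ sorts by $c$ and then by block. Finally, the value of $r_\ell X+Y$ at $a_c$ minus its value at $b_c$ is $(r_i+\delta-r_\ell)w$. This is positive for $\ell\le i$ and negative otherwise. The corresponding difference for $a_c'$ and $b_c'$ is $(r_j-\delta-r_\ell)w'$, which is positive for $\ell<j$ and negative otherwise. This agrees with \eqref{eq:ties}. Hence the positions $1$, $0$ and $r_\ell/(1+r_\ell)$ for $v_X$, $v_Y$ and $v_\ell$ show that the profile is affine.
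\end{proof}

The last step is the only one that involves distances or the dimension.

\begin{lemma}\label{lem:line}
Fix $d\ge2$. From a profile $V$ one can compute in polynomial time a profile that is $d$-Euclidean if and only if $V$ is affine.
\end{lemma}

\begin{proof}
Add to $A$ two alternatives $s_k^+,s_k^-$ for each $k=2,\dots,d$. Replace each voter $v$ by $2^{d-1}$ copies $(v,\sigma)$, one for each $\sigma=(\sigma_2,\dots,\sigma_d)\in\{+1,-1\}^{d-1}$. The copy $(v,\sigma)$ first lists $A$ in the order $\succ_v$, and then lists the pairs $\{s_k^+,s_k^-\}$ in order of $k$. It prefers $s_k^+$ to $s_k^-$ exactly when $\sigma_k=+1$.

Suppose $\rho$ is a Euclidean embedding of the new profile in $\R^d$. Define an affine map $\varphi=(\varphi_2,\dots,\varphi_d):\R^d\to\R^{d-1}$ by
\[
\varphi_k(y)=\|y-\rho(s_k^-)\|^2-\|y-\rho(s_k^+)\|^2 .
\]
Let $C_v$ be the set of points from which the distances to the alternatives in $A$ increase strictly along $\succ_v$. This set is convex and contains all copies of $v$. Hence $\varphi(C_v)$ is convex and meets every open orthant of $\R^{d-1}$. It follows that $0$ is an interior point of $\varphi(C_v)$. Otherwise some non-zero linear functional would be non-negative on $\varphi(C_v)$, although every such functional is negative on an entire open orthant.

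Thus $\varphi$ is surjective, and $\varphi^{-1}(0)$ is a line that meets every $C_v$. Write this line as $\{y_0+ty_1:t\in\R\}$ with $\|y_1\|=1$, and choose $t_v$ with $y_0+t_vy_1\in C_v$. The functions $f_a(t)=\|y_0+ty_1-\rho(a)\|^2-t^2$ are affine, and at $t_v$ they are ordered as $\succ_v$ requires. So $V$ is affine.

Conversely, suppose $V$ is affine, with functions $f_a(t)=\alpha_at+\beta_a$ and positions $t_v$. Adding a common constant to the functions, we may assume $\beta_a\ge\alpha_a^2/4$ for all $a$. Set
\[
\rho(a)=\Bigl(-\tfrac{\alpha_a}{2},\sqrt{\beta_a-\tfrac{\alpha_a^2}{4}},0,\dots,0\Bigr),\qquad
\rho(v,\sigma)=(t_v,\varepsilon\sigma_2,\dots,\varepsilon\sigma_d),\qquad
\rho(s_k^\pm)=\pm kK e_k,
\]
where $e_k$ is the $k$th unit vector. The squared distance from $(t,0,\dots,0)$ to $\rho(a)$ is $t^2+f_a(t)$. So for small $\varepsilon>0$, every copy of $v$ ranks $A$ correctly. It ranks each pair $s_k^\pm$ correctly because its $k$th coordinate has sign $\sigma_k$. Its distance to $s_k^\pm$ is $kK+O(1)$, so for large $K$ the pairs come after $A$ and in the right order.
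\end{proof}

\begin{theorem}[Peters \cite{Peters}]
For every fixed $d\ge2$, the problem \textup{$d$-EUCLIDEAN} is $\ER$-complete.
\end{theorem}

\begin{proof}
Membership is Proposition~\ref{prop:member}. For hardness, apply Lemmas~\ref{lem:intervals}, \ref{lem:affine} and~\ref{lem:line} in turn to an instance of STRICT-INEQ. If the instance is satisfiable, then the interval system has an ordered solution, the first profile is affine, and the second is $d$-Euclidean. If it is not, then the interval system has no solution, the first profile is not affine, and the second is not $d$-Euclidean. Theorem~\ref{thm:strict} completes the proof.
\end{proof}

\section{Conclusions}

The hardness of recognising Euclidean preferences does not depend on the theory of pseudoline arrangements. In our reduction, addition comes from placing two intervals side by side, and multiplication comes from the slope of a segment. The reduction only writes down sorted lists. The quantities $\varepsilon$, $\delta$ and $K$ appear in the correctness proofs but are never computed.

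We have reproved the main theorem of \cite{Peters}, and have not revisited its further results on dichotomous votes, precision and forbidden configurations. Our construction uses two voters per variable, before duplication, so it says nothing about profiles with a bounded number of voters. It would be interesting to see which other consequences of Mn\"ev's theorem can be derived directly from interval systems.

\begin{thebibliography}{99}

\bibitem{BH} J.~F. Bennett and W.~L. Hays. Multidimensional unfolding: Determining the dimensionality of ranked preference data. \emph{Psychometrika} 25(1):27--43, 1960.

\bibitem{Coombs} C.~H. Coombs. \emph{A Theory of Data}. Wiley, 1964.

\bibitem{DF} J.-P. Doignon and J.-C. Falmagne. A polynomial time algorithm for unidimensional unfolding representations. \emph{Journal of Algorithms} 16(2):218--233, 1994.

\bibitem{ES} H.~Edelsbrunner and R.~Seidel. Voronoi diagrams and arrangements. \emph{Discrete \& Computational Geometry} 1:25--44, 1986.

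\bibitem{ELP} E.~Elkind, M.~Lackner and D.~Peters. Preference restrictions in computational social choice: A survey. arXiv:2205.09092, 2022.

\bibitem{HM} U.~Hoffmann and K.~Merckx. A universality theorem for allowable sequences with applications. arXiv:1801.05992, 2018.

\bibitem{KM} R.~J. Kang and T.~M\"uller. Sphere and dot product representations of graphs. \emph{Discrete \& Computational Geometry} 47(3):548--568, 2012.

\bibitem{Lienkaemper} C.~Lienkaemper. Using oriented matroids to find low rank structure in presence of nonlinearity. arXiv:2312.17365.

\bibitem{Matousek} J.~Matou\v{s}ek. Intersection graphs of segments and $\exists\R$. arXiv:1406.2636, 2014.

\bibitem{Mnev} N.~E. Mn\"ev. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. In \emph{Topology and Geometry: Rohlin Seminar}, Lecture Notes in Mathematics 1346, 527--543. Springer, 1988.

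\bibitem{Peters} D.~Peters. Recognising multidimensional Euclidean preferences. arXiv:1602.08109, 2016. Conference version in \emph{AAAI 2017}.

\bibitem{SCM} M.~Schaefer, J.~Cardinal and T.~Miltzow. The existential theory of the reals as a complexity class: A compendium. arXiv:2407.18006, 2024.

\bibitem{SS} M.~Schaefer and D.~\v{S}tefankovi\v{c}. Fixed points, Nash equilibria, and the existential theory of the reals. \emph{Theory of Computing Systems} 60(2):172--193, 2017.

\bibitem{Shor} P.~W. Shor. Stretchability of pseudolines is NP-hard. In \emph{Applied Geometry and Discrete Mathematics}, DIMACS Series 4, 531--554. American Mathematical Society, 1991.

\end{thebibliography}

\end{document}
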